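\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Infinite lifetime for all convex sets]{The stochastic renormalized curvature flow has infinite lifetime for all convex sets}
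\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic renormalized curvature flow (SRCF) moves the boundary of a domain by its mean curvature, an isoperimetric drift and a real Brownian motion. Arnaudon, Coulibaly-Pasquier and Miclo proved that its lifetime is infinite for smooth strictly convex planar sets with at least seven axes of symmetry. We prove this without any symmetry and in every dimension. The flow can also be started from an arbitrary convex body. It is then unique in law, it is smooth and strictly convex at all positive times, and it stays within bounded distance of a growing ball. The proof is pathwise. Under a continuous normal forcing, the curvature of a non-collapsing convex body stays bounded near a time $T$ as soon as the forcing oscillates by $O(\sqrt\delta)$ on $[T-\delta,T]$ along some sequence $\delta\to0$. Brownian motion has this property at all times simultaneously. The exponent $1/2$ cannot be lowered.

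\medskip\noindent MSC2020 primary: 60H15, secondary: 53E10, 35K55, 60J60
\end{abstract}

\maketitle

\section{Introduction}

A convex hypersurface moving by mean curvature stays smooth until it shrinks to a point. This was proved by Gage and Hamilton \cite{GH} for curves and by Huisken \cite{Hu} in higher dimensions. Adding a white noise in time to the normal velocity gives a flow which describes interfaces of the stochastic Allen--Cahn equation, see Funaki \cite{Fu} and Weber \cite{We}. The noise brings a new source of singularities: an inward parallel displacement destroys smoothness once it reaches the smallest radius of curvature. Brownian motion and the curvature flow have the same scaling, so neither effect dominates at small scales. We show that for convex sets the curvature nevertheless always prevails.

\subsection{Motivations and main results}

Let $N\ge1$. For a domain $D\subset\RR^{N+1}$, denote by $\lambda$ its volume, by $\sigma$ the area of its boundary, by $\nu$ its outer normal and by $H$ the sum of its principal curvatures. Set $h=\sigma/\lambda$. Given a real Brownian motion $B$, the \textbf{stochastic renormalized curvature flow} (SRCF) moves the points of $\pa D_t$ according to
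\begin{equation}\label{srcf}
dx_t=\big((-H_t+2h_t)\,dt+\sqrt2\,dB_t\big)\,\nu_t .
\end{equation}
Coulibaly-Pasquier and Miclo \cite{CM} introduced it as a set-valued dual of Brownian motion. Its volume is a time-changed Bessel-3 process, which extends Pitman's theorem. Their construction, like the couplings of \cite{ACM2}, only holds up to a stopping time at which singularities may appear.

The closest earlier result is due to Arnaudon, Coulibaly-Pasquier and Miclo \cite[Section 4]{ACM1}. They prove that the lifetime is infinite when $N=1$ and $\pa D_0$ is a $C^{4+\alpha}$ curve of positive curvature, invariant under the symmetry group of a regular $n$-gon with $n\ge7$. We know of no later improvement. Our main result keeps only convexity.

A \textbf{convex body} is a compact convex set with non-empty interior. We call it \textbf{regular} if its boundary is $C^{2+\alpha}$ for some $\alpha>0$ and has positive principal curvatures. Closed balls are written $\cB(z,r)$.

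\begin{thm}\label{main}
Let $N\ge1$ and let $D_0\subset\cB(0,L)\subset\RR^{N+1}$ be a convex body.
\begin{enumerate}
\item[(i)] If $D_0$ is regular, the maximal solution of \eqref{srcf} starting from $D_0$ has almost surely infinite lifetime.
\item[(ii)] For arbitrary $D_0$, there is a SRCF $(D_t)_{t\ge0}$ starting from $D_0$ such that $\pa D_t$ is $C^\infty$ with positive principal curvatures for all $t>0$. It is unique in law.
\item[(iii)] Let $r_t$ be the radius of a ball of volume $\lambda_t$. Almost surely, $r_t\to\infty$ and the Hausdorff distance from $D_t$ to $\cB(0,r_t)$ is at most $2L$ for all $t$. Moreover the intertwining relation
\[
\EE\Big[\frac1{\lambda_t}\int_{D_t}f\Big]=\frac1{\lambda_0}\int_{D_0}e^{t\Delta}f
\]
holds for all $t\ge0$ and all $f\in C_b^\infty(\RR^{N+1})$.
\end{enumerate}
\end{thm}

The reason is deterministic. For a continuous function $\xi:\RR_+\to\RR$, consider the \textbf{forced curvature flow} (FCF) $dx_t=(-H_t\,dt+d\xi_t)\nu_t$. We say that $\xi$ is \textbf{tame} at $T>0$ if
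\begin{equation}\label{tame}
\liminf_{\delta\to0_+}\ \delta^{-1/2}\osc_{[T-\delta,T]}\xi<\infty ,
\end{equation}
where $\osc$ is the supremum minus the infimum.

\begin{thm}\label{path}
Let $\xi$ be locally H\"older continuous and tame at every $T>0$. From any convex body starts a solution of the FCF which is smooth with positive principal curvatures on an interval $(0,T_*)$. Either $T_*=\infty$, or the volume tends to $0$ as $t\to T_*$.
\end{thm}

Almost every Brownian path is tame at every time (Lemma \ref{brown}). So Theorem \ref{path} also applies to the stochastic mean curvature flow without renormalization, whatever the intensity of the noise. It becomes false if $1/2$ is replaced in \eqref{tame} by any smaller exponent (Proposition \ref{sharp}).

Section \ref{S2} contains the curvature estimate on which everything rests. Section \ref{S3} deduces parts (i) and (iii) of Theorem \ref{main}. Section \ref{S4} treats arbitrary convex bodies, and Section \ref{S5} constructs a singularity.

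\subsection{Parametrization of convex bodies and notations}

Let $\Sp$ be the unit sphere of $\RR^{N+1}$ and $\nabla$ its covariant derivative. A convex body $D$ is described by its support function $p(\te)=\max_{y\in D}\la y,\te\ra$, $\te\in\Sp$. The Hausdorff distance is the uniform distance between support functions. When $D$ is regular, put
\[
x=p\,\te+\nabla p,\qquad R=\nabla^2p+p\,\mathrm{Id},\qquad A=R^{-1}.
\]
Then $x(\te)$ is the boundary point with outer normal $\te$, and $dx=R$. The eigenvalues $\kappa_1,\dots,\kappa_N$ of $A$ are the principal curvatures, so $H=\tr A$. We identify symmetric operators with bilinear forms, and scalars with multiples of the identity. For smooth $p$, the tensor $\nabla R$ is totally symmetric (Codazzi equation).

A parallel displacement adds a constant to $p$. Hence, up to a tangential reparametrization, the FCF reads $dp_t=-H_t\,dt+d\xi_t$. For $N=1$, compare with \cite[Section 3]{ACM1}.

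\begin{definition}
A \textbf{$\xi$-flow} on an open interval $J\subset\RR_+$ is a family $(D_t)_{t\in J}$ of convex bodies with $R_t>0$, such that $q_t=p_t-\xi_t$ and all its derivatives in $\te$ are $C^1$ on $J\times\Sp$, and
\begin{equation}\label{fcf}
\pa_tq=-H=-\tr\big(\nabla^2q+q+\xi_t\big)^{-1}.
\end{equation}
It starts from $D_0$ if $J=(0,T)$ and $D_t\to D_0$ as $t\to0$. A SRCF with lifetime $\tau$ is an adapted process which is a $\xi$-flow on $(0,\tau)$ starting from $D_0$, for
\begin{equation}\label{xi}
\xi_t=\sqrt2B_t+2\int_0^th_u\,du .
\end{equation}
\end{definition}

\subsection{Alternative approaches}

The proof in \cite{ACM1} follows the entropy method of \cite{GH}. It uses the symmetries to improve the constant in Wirtinger's inequality until the It\^o corrections are absorbed. Viscosity solutions, as in Souganidis and Yip \cite{SY}, are global in time but do not give smoothness. The recent construction of Xu and Zhou \cite{XZ} allows a space-dependent noise but is local in time. Gassiat and Gess \cite{GG} bound the second derivatives of solutions of stochastic Hamilton--Jacobi equations by means of one-dimensional reflected equations. Here the direct analogue is the inequality $dm\ge d\xi-N\,dt/m$ for the smallest radius of curvature $m$, which does not keep $m$ away from $0$.

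We proceed in two steps. We first show that no corner forms at a tame time. This uses a speed bound in the spirit of Tso \cite{Ts} and a logarithmic divergence. We then turn the absence of corners into a curvature bound, with a two-point maximum principle. The two-point function comes from Andrews' proof of non-collapsing \cite{An}, and comparing such a function with a barrier in one variable is an idea of Andrews and Clutterbuck \cite{AC}. Our barrier follows the noise, and it only needs one time scale on which the noise is moderate.

\section{The forced curvature flow (FCF)}\label{S2}

In this section $\xi$ is a fixed continuous function. Given $0<r_*<L$, let $\cF$ be the set of $\xi$-flows, each defined on some interval $(0,T')$, whose bodies all lie in $\cB(0,L)$ and all contain some ball of radius $r_*$.

\subsection{The main result of this section}

\begin{thm}\label{curv}
Assume that $\xi$ is tame at $T>0$. There are $m>0$ and a neighbourhood $U$ of $T$ such that every flow of $\cF$ with $T'\ge T$ satisfies $R_t\ge m$ for all $t\in U\cap(0,T')$.
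\end{thm}

To continue solutions we will use the following standard facts.

\begin{proposition}\label{local}
Assume that $\xi$ is locally H\"older continuous.
\begin{enumerate}
\item[(a)] From a regular body starts a unique maximal solution of \eqref{fcf} with $R>0$, locally of class $C^{2+\alpha,1+\alpha/2}$ on $[0,T)\times\Sp$ for small $\alpha>0$. It is a $\xi$-flow on $(0,T)$. The same holds for the SRCF, path by path.
\item[(b)] If a $\xi$-flow satisfies $m\le R\le C$ and $|p|\le C$ on a bounded interval $(t_1,t_2)$, and if $t_1'>t_1$, then $q$, $\pa_tq$ and all their derivatives in $\te$ are bounded in H\"older norm on $(t_1',t_2)\times\Sp$. The bounds do not depend on the flow.
\end{enumerate}
\end{proposition}

Indeed, \eqref{fcf} is parabolic, H\"older continuous in $t$ and concave in $\nabla^2q$. For the local existence see \cite[Chapter 8]{Lu}, and \cite[Theorem 40]{CM} for the SRCF. In (b) the equation is uniformly parabolic, so the $C^{2+\alpha}$ estimate for concave equations with H\"older coefficients applies \cite{Kr,Wa}. Difference quotients along rotations of $\Sp$ then solve a linear equation with H\"older coefficients, and Schauder estimates give all higher derivatives in $\te$.

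\subsection{Comparison and a priori estimates}

Part (d) of the next lemma is the reflection argument of Chow and Gulliver \cite{CG}.

\begin{lemma}\label{comp}
Let $(D_t)$ and $(D_t')$ be $\xi$-flows, and let $t_0\le t$.
\begin{enumerate}
\item[(a)] The function $p_t-\xi_t$ is non-increasing in $t$.
\item[(b)] If $D_{t_0}\subset D'_{t_0}$, then $D_t\subset D'_t$.
\item[(c)] Let $\cB(z,\varrho)\subset D_{t_0}$ and $\varrho_*>0$. If $\varrho_u:=\varrho+\xi_u-\xi_{t_0}-N(u-t_0)/\varrho_*$ is larger than $\varrho_*$ for all $u\in[t_0,t]$, then $\cB(z,\varrho_t)\subset D_t$.
\item[(d)] If $D_{t_0}\subset\cB(0,L)$, then $|p_t(\te)-p_t(\eta)|\le L|\te-\eta|$ for all $\te,\eta\in\Sp$.
\end{enumerate}
Properties (a) and (c) pass to uniform limits of $\xi$-flows.
\end{lemma}

\begin{proof}
Part (a) holds because $H>0$. The difference $w=p'-p$ solves
\begin{equation}\label{lin}
\pa_tw=\tr\big(Q(\nabla^2w+w)\big),\qquad Q=\int_0^1\big((1-u)R+uR'\big)^{-2}du>0,
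\end{equation}
so (b) follows from the maximum principle. For (c), the function $w=p_u-\la z,\cdot\ra-\varrho_u$ satisfies
\[
\pa_uw\ge-H+N/\varrho_u=\varrho_u^{-1}\tr\big(A(\nabla^2w+w)\big),
\]
so it stays non-negative. To pass to a limit, first decrease $\varrho$ slightly.

For (d), fix $e\in\Sp$ and put $\te^*=\te-2\la\te,e\ra e$. The function $p_t(\te^*)+2L\la\te,e\ra$ is the support function of another $\xi$-flow. On the hemisphere $\la\te,e\ra\ge0$, its difference with $p_t$ solves an equation of the form \eqref{lin} and vanishes on the boundary. This difference is non-negative at time $t_0$, since $p_{t_0}$ is $L$-Lipschitz, and so it stays non-negative. Every pair of distinct points of $\Sp$ is of the form $(\te,\te^*)$, with $|\te-\te^*|=2\la\te,e\ra$.
\end{proof}

\begin{lemma}\label{equi}
The support functions of the flows of $\cF$ are equicontinuous in $(t,\te)$ on bounded time intervals. In particular these flows extend continuously to $t=0$, and to $t=T'$ if $T'<\infty$.
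\end{lemma}

\begin{proof}
They are $L$-Lipschitz in $\te$, and $p_{t'}\le p_t+\xi_{t'}-\xi_t$ for $t<t'$. Let $\cB(z,r_*)\subset D_t$ and $\ep\in(0,1)$. By convexity, $D_t$ contains the ball of radius $\ep r_*$ centred at $(1-\ep)x_t(\te)+\ep z$. By Lemma \ref{comp}(c), this centre belongs to $D_{t'}$ if $t'-t$ is small enough, uniformly over $\cF$. Then $p_{t'}(\te)\ge p_t(\te)-2\ep L$.
\end{proof}

\subsection{Preserving the strict convexity}

Let $\Lambda_t(\te)$ be the largest eigenvalue of $R_t(\te)$, and let $\cL=\pa_t-\tr(A^2\nabla^2\,\cdot\,)$.

\begin{lemma}\label{Lambda}
At a point where a $C^{1,2}$ function $\varphi$ touches $\Lambda-\xi$ from above, we have $\cL\varphi\le-2\Lambda^{-1}|A\nabla\varphi|^2$. In particular $\max_\Sp\Lambda_t-\xi_t$ is non-increasing.
\end{lemma}

\begin{proof}
Diagonalize $R$ at this point, with $R_{11}=\Lambda$, and extend $e_1$ by parallel transport along the geodesics issued from it. Then $\varphi$ also touches $R_{11}-\xi$ from above. We have $\pa_t(R_{11}-\xi)=-\nabla_{11}H-H$ and
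\[
-\nabla_{11}H=\sum_i\kappa_i^2\nabla_{11}R_{ii}-2\sum_{i,j}\kappa_i^2\kappa_j(\nabla_1R_{ij})^2 .
\]
The commutation rule on $\Sp$ is $\nabla_{11}R_{ii}=\nabla_{ii}R_{11}+R_{ii}-R_{11}$. Therefore
\[
\cL(R_{11}-\xi)=-\Lambda\tr A^2-2\sum_{i,j}\kappa_i^2\kappa_j(\nabla_1R_{ij})^2 .
\]
Keep only the terms with $j=1$, and use $\nabla_1R_{i1}=\nabla_iR_{11}=\nabla_i\varphi$.
\end{proof}

\subsection{No corner forms at a tame time}

In this subsection, $(D_t)_{t\in[0,T]}$ is a uniform limit on $[0,T]$ of flows of $\cF$ with $T'\ge T$. For $0<\delta<T$, define
\[
\Phi_\delta=p_{T-\delta}-p_T-(\xi_{T-\delta}-\xi_T).
\]
This function on $\Sp$ is non-negative and non-decreasing in $\delta$. For a $\xi$-flow it equals $\int_{T-\delta}^TH_t\,dt$.

\begin{lemma}\label{speed}
Assume that $\cB(z,\varrho)\subset D_T$, with $\varrho>12\osc_{[T-\delta,T]}\xi$ and $\varrho^2\ge32N\delta$. Then for all $\te\in\Sp$,
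\[
\Phi_\delta(\te)\le p_T(\te)-\la z,\te\ra-\varrho+\frac{8N\delta}{\varrho}.
\]
\end{lemma}

\begin{proof}
Put $t_0=T-\delta$ and $\beta=\xi_{t_0}-\xi_T$. By Lemma \ref{comp}(a), $D_{t_0}$ contains $\cB(z,\varrho+\beta)$. Choose $y\in D_{t_0}$ with $\la y,\te\ra=p_{t_0}(\te)$. By convexity, $D_{t_0}$ contains $\cB\big(\frac{y+z}2,\frac{\varrho+\beta}2\big)$. Apply Lemma \ref{comp}(c) to this ball with $\varrho_*=\varrho/4$. The assumptions ensure that the radius stays above $\varrho/2-\varrho/8-\varrho/8=\varrho_*$. We get
\[
p_T(\te)\ge\tfrac12\big(p_{t_0}(\te)+\la z,\te\ra+\varrho+\beta\big)-\beta-4N\delta/\varrho .
\]
It remains to substitute $p_{t_0}=p_T+\Phi_\delta+\beta$.
\end{proof}

\begin{proposition}\label{corner}
If $\xi$ is tame at $T$, every point of $\pa D_T$ has a unique outer unit normal.
\end{proposition}

\begin{proof}
Suppose not, and put the origin at a point with several normals. Their set $\cN=\{\te\in\Sp:p_T(\te)=0\}$ is compact. Since $D_T$ has an interior point, $\cN$ contains no antipodal pair, and it contains the short arc joining any two of its points. Multiplying an interior point by a positive number, we find $z$ with $\max_{\te\in\cN}\la z,\te\ra=-1$. Let $\te_0$ attain this maximum. Let $\te(\phi)$, $\phi\in[0,\phi_1]$, be a unit speed arc of great circle contained in $\cN$, with $\te(0)=\te_0$ and $\phi_1>0$.

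Choose $M$ and $\delta_k\to0$ with $\osc_{[T-\delta_k,T]}\xi\le M\sqrt{\delta_k}$. On $[0,\phi_1]$, define
\[
g_k(\phi)=\delta_k^{-1/2}\,\Phi_{\delta_k}(\te(\phi)),\qquad
u_k(\phi)=\delta_k^{-3/2}\int_0^{\delta_k}\Phi_\delta(\te(\phi))\,d\delta .
\]
Then $0\le u_k\le g_k$. The constants $C_i$ below do not depend on $k$, and second derivatives are taken in the sense of distributions.

\smallskip
\noindent\textit{Step 1: an upper bound on $g_k$.} Fix a large number $Y$. The ball $\cB(Yz,Y-1/Y)$ lies in the interior of the tangent cone $\{y:\la y,\te\ra\le0\text{ for all }\te\in\cN\}$. So its image under the dilation of ratio $\sqrt{\delta_k}$ lies in $D_T$ for large $k$. Lemma \ref{speed} gives, for these $k$,
\[
g_k(\phi)\le Y\la z,\te_0-\te(\phi)\ra+\frac1Y+\frac{8N}{Y-1/Y}.
\]
Hence the $g_k$ are uniformly bounded. Since $Y$ is arbitrary, we also get $g_k(0)\to0$.

Along a great circle, every support function satisfies $p''+p\ge0$. Since $p_T$ vanishes on our arc, this gives $g_k''\ge-g_k-M\ge-C_1$. So $g_k+C_1\phi^2/2$ is convex, and it lies below its chord. With $\ep_k=g_k(0)+1/k\to0$, we obtain
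\begin{equation}\label{linear}
g_k(\phi)+1/k\le\ep_k+C_2\phi .
\end{equation}

\noindent\textit{Step 2: a lower bound on $u_k''$.} For a $\xi$-flow, we have $p_t''+p_t=R_t(\te',\te')\ge1/H_t$ along the arc. By the Cauchy--Schwarz inequality, $P=\int_{T-\delta}^Tp_t\,dt$ satisfies
\[
P''+P\ge\frac{\delta^2}{\Phi_\delta+\ep}\qquad\text{for every }\ep>0 .
\]
This inequality passes to uniform limits, so it holds for $(D_t)$. For $\delta=\delta_k$, the difference $\delta_k^{-3/2}P-u_k$ is a constant on the arc, of modulus at most $M$. Taking $\ep=\sqrt{\delta_k}/k$ and using \eqref{linear}, we find that $f_k=u_k+C_1\phi^2/2$ satisfies
\begin{equation}\label{div}
f_k''\ge\frac1{\ep_k+C_2\phi}\qquad\text{on }(0,\phi_1).
\end{equation}

\noindent\textit{Step 3: conclusion.} The function $f_k$ is convex and continuous, with $0\le f_k\le C_3$ and $f_k(0)\le\ep_k$. So its right derivative at $\ep_k$ is at least $-1$, and its left derivative at $\phi_1/2$ is at most $2C_3/\phi_1$. By \eqref{div},
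\[
\int_{\ep_k}^{\phi_1/2}\frac{d\phi}{\ep_k+C_2\phi}\le1+\frac{2C_3}{\phi_1}.
\]
The left-hand side tends to infinity with $k$, a contradiction.
\end{proof}

\subsection{A two-point function}

For a $\xi$-flow and $\te,\eta\in\Sp$, put
\[
\Gamma_t(\te,\eta)=p_t(\eta)-\la x_t(\te),\eta\ra\ge0,\qquad c=\la\te,\eta\ra,\qquad s=1-c .
\]
Thus $\Gamma$ is the distance from $x(\te)$ to the tangent hyperplane with normal $\eta$. When $\eta$ tends to $\te$ in a unit direction $e$, the ratio $\Gamma/s$ tends to $R(e,e)$. The forcing acts on $\Gamma$ by adding $\xi s$. Indeed $\pa_t(x-\xi\te)=-H\te-\nabla H$, so that
\begin{equation}\label{dG}
\pa_t(\Gamma-\xi s)=-H(\eta)+cH(\te)+\la\nabla H(\te),w\ra,\qquad w:=\eta-c\te .
\end{equation}

\begin{lemma}\label{two}
Let $b$ be a convex $C^2$ function. Suppose that, at some time, $\Gamma-b(s)$ has a local minimum at a point $(\te,\eta)$ with $0<s\le1/2$. Then $\varrho:=b'(s)$ is positive, and at this point
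\[
\pa_t(\Gamma-\xi s)\ge\frac{1-c^2}{\varrho^2}\big(b''(s)-8N\varrho\big).
\]
\end{lemma}

\begin{proof}
Write $R_\te$, $R_\eta$ for the values of $R$ at the two points, and put $w'=\te-c\eta$. Note that $|w|^2=|w'|^2=1-c^2$. The gradients of $\Gamma$ and $s$ in $\te$ are $-R_\te w$ and $-w$. Hence $R_\te w=\varrho w$, and $\varrho>0$.

Move $\te$ and $\eta$ along geodesics with velocities $u$ and $v$. The acceleration of $x(\te)$ is $(\nabla_uR)u-R_\te(u,u)\te$. Using the Codazzi equation, we find
\begin{align*}
\ddot\Gamma&=-\nabla_wR_\te(u,u)+cR_\te(u,u)-2\la R_\te u,v\ra+R_\eta(v,v)-\Gamma|v|^2,\\
\ddot s&=c|u|^2-2\la u,v\ra+c|v|^2,\qquad \dot s=-\la u,w\ra-\la v,w'\ra .
\end{align*}
Since $\Gamma\ge0$, the second order condition at the minimum implies
\begin{multline}\label{second}
-\nabla_wR_\te(u,u)+c(R_\te-\varrho)(u,u)-2\la(R_\te-\varrho)u,v\ra+(R_\eta-c\varrho)(v,v)\\
\ge b''(s)\,\dot s^2\ge0 .
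\end{multline}
Taking $u=0$ gives $R_\eta\ge c\varrho$.

Let $e_1=w/|w|,e_2,\dots,e_N$ be an orthonormal eigenbasis of $R_\te$, so that $\kappa_1=1/\varrho$. Then $e_1'=w'/|w'|,e_2,\dots,e_N$ is an orthonormal basis of the tangent space at $\eta$. Let $a_1,\dots,a_N$ be the diagonal entries of $R_\eta^{-1}$ in this basis. They satisfy $0<a_i\le1/(c\varrho)$. By \eqref{dG},
\[
\pa_t(\Gamma-\xi s)=\sum_{i=1}^NE_i,\qquad E_i:=-\kappa_i^2\nabla_wR_\te(e_i,e_i)+c\kappa_i-a_i .
\]
For $i=1$, take $u=\kappa_1e_1$ and $v=0$ in \eqref{second}. This yields
\[
E_1\ge\frac{b''(s)(1-c^2)}{\varrho^2}+\frac c\varrho-\frac1{c\varrho}
=\frac{b''(s)(1-c^2)}{\varrho^2}-\frac{1-c^2}{c\varrho}.
\]
For $i\ge2$, take $u=\kappa_ie_i$ and $v=R_\eta^{-1}e_i$. Then $\la e_i,v\ra=R_\eta(v,v)=a_i$ and $|v|\ge a_i$, so \eqref{second} gives
\[
E_i\ge\varrho\,(c\kappa_i^2-2\kappa_ia_i+ca_i^2)\ge\varrho a_i^2\Big(c-\frac1c\Big)\ge-\frac{1-c^2}{c^3\varrho}.
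\]
Add these inequalities and use $c\ge1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{curv}}

Fix $M$ strictly larger than the lower limit in \eqref{tame}, and set
\[
s_1=\min\Big(\frac1{40N},\frac1{400M^2}\Big).
\]

We claim that there are $\mu>0$ and a neighbourhood $U_0\subset(0,\infty)$ of $T$ such that all the flows of $\cF$ with $T'\ge T$ satisfy
\begin{equation}\label{mu}
\Gamma_t(\te,\eta)\ge\mu\qquad\text{whenever }s=s_1\text{ and }t\in U_0\cap(0,T').
\end{equation}
Otherwise there are flows $D^j$, times $t_j\to T$ and pairs $(\te_j,\eta_j)$ with $s=s_1$ along which $\Gamma$ tends to $0$. By Lemma \ref{equi}, after extraction, $D^j$ converges uniformly on $[0,T]$ to some $(D_t)$, and $D^j_{t_j}\to D_T$. We can also assume that $\te_j\to\te$, $\eta_j\to\eta$ and $x^j_{t_j}(\te_j)\to x\in D_T$. Then $\te\ne\eta$ are both outer normals of $D_T$ at $x$. This contradicts Proposition \ref{corner}.

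Now choose $\delta$ so small that $[T-\delta,T+\delta]\subset U_0$ and $8M\sqrt\delta\,s_1\le\mu$, and such that $\osc_{[T-\delta,T]}\xi<M\sqrt\delta$. Put $\ell=2M\sqrt\delta$ and $t_0=T-3\delta/4$. By continuity, there is $\delta'\in(0,\delta/4)$ such that the oscillation of $\xi$ on $J=[t_0,T+\delta']$ is at most $\ell/2$. For $t\in J$, define
\[
X_t=-\ell+\xi_t-\xi_{t_0}+\frac{3\ell(t-t_0)}\delta,\qquad b_t(s)=X_ts+\frac{\ell s^2}{s_1}.
\]
Note that $X_t\le3\ell$. Take a flow as in the statement, fix $\ep>0$, and consider
\[
Z=\Gamma_t-b_t(s)+\ep\qquad\text{for }s\le s_1,\ t\in J\cap(0,T').
\]
This function is $C^1$ in $t$, because $\xi$ cancels. It is positive at $t=t_0$, where $b_t\le0$, and it is positive for $s=0$. It is also positive for $s=s_1$, by \eqref{mu}, since $b_t(s_1)\le4\ell s_1\le\mu$.

Suppose that $Z$ vanishes somewhere, and consider the first time at which it does. This happens at a spatial minimum with $0<s<s_1$, where $\pa_tZ\le0$. In Lemma \ref{two} we have $b_t''=2\ell/s_1$ and $0<\varrho\le5\ell$, hence $8N\varrho\le\ell/s_1$. As $1-c^2\ge s$,
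\[
\pa_tZ\ge\frac{s}{25\ell s_1}-\frac{3\ell s}{\delta}=\frac{s}{25\ell s_1}\,(1-300M^2s_1)>0 ,
\]
a contradiction. So $Z>0$.

Letting $\ep\to0$ and then $\eta\to\te$, we obtain $R_t\ge X_t$. For $t\in[T-\delta/12,T+\delta']$ we have $t-t_0\ge2\delta/3$, and therefore $X_t\ge\ell/2$. The theorem follows with $m=\ell/2$. \qed

\begin{corollary}\label{cont}
Let $\xi$ be locally H\"older continuous, and let $T$ be the maximal existence time of the $\xi$-flow starting from a regular body. If $T<\infty$ and $\xi$ is tame at $T$, then the volume tends to $0$ as $t\to T$.
\end{corollary}

\begin{proof}
By Lemma \ref{comp}(a) and (d), $D_t$ converges to a compact convex set as $t\to T$. If this set had positive volume, the flow would belong to $\cF$ for some $r_*$ and $L$. Theorem \ref{curv} and Lemma \ref{Lambda} would give $m\le R\le C$ near $T$. By Proposition \ref{local}, the limit would be regular and the flow could be continued.
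\end{proof}

\section{Long time existence for the SRCF}\label{S3}

\subsection{Brownian motion is tame at all times}

The upper limit corresponding to \eqref{tame} is infinite at typical times. Exceptional times of faster or slower oscillation are studied in \cite{OT,Da}. We only need the following elementary fact, in which it matters that the null set does not depend on $T$.

\begin{lemma}\label{brown}
Almost surely, $B$ is tame at every $T>0$. The same is then true of $aB+F$, for every $a\in\RR$ and every locally Lipschitz function $F$.
\end{lemma}

\begin{proof}
Set $B_t=0$ for $t<0$. For a fixed $t$, let $\omega_k$ and $o_k$ be the oscillations of $B$ on $[t-4^{-k},t]$ and on $[t-4^{-k},t-4^{-k-1}]$. For $k<K$ we have $\omega_k\le o_k+\dots+o_{K-1}+\omega_K$, so that
\[
S_K(t):=\sum_{k=0}^{K-1}2^k\omega_k\le2\sum_{k=0}^{K-1}2^ko_k+2^K\omega_K .
\]
The variables $2^ko_k$, $k<K$, and $2^K\omega_K$ are independent. Each is stochastically dominated by $\osc_{[0,1]}B$. Hence $\EE[e^{S_K(t)}]\le C^{K+1}$, and there is a constant $M$ such that $\PP[S_K(t)>MK]\le8^{-K}$ for all $t$ and all $K\ge1$. By the Borel--Cantelli lemma, almost surely, for all large $K$ we have $S_K(t)\le MK$ at every $t\in4^{-K}\mathbb Z\cap[0,K]$.

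Given $T>0$ and a large $K$, take such a point $t$ in $[T,T+4^{-K})$. For $k<K$, the interval $[T-4^{-k-1},T]$ is contained in $[t-4^{-k},t]$. So the average over $k<K$ of $2^k\osc_{[T-4^{-k-1},T]}B$ is at most $M$, for all large $K$. This implies \eqref{tame}.
\end{proof}

\subsection{Evolution of geometric quantities}

We recall a computation from \cite{CM}. Let $\xi$ be a continuous semimartingale with bracket $2t$, let $(D_t)$ be an adapted $\xi$-flow, and let $f$ be smooth. Integrate $f$ over the body with support function $q_t+a$. The derivatives of this integral are $-\int_{\pa D}Hf$ in $t$, $\int_{\pa D}f$ in $a$, and $\int_{\pa D}(\pa_\nu f+Hf)$ twice in $a$. It\^o's formula gives
\begin{equation}\label{ito}
d\int_{D_t}f=\Big(\int_{\pa D_t}f\Big)d\xi_t+\Big(\int_{D_t}\Delta f\Big)dt,\qquad\text{in particular}\quad d\lambda_t=\sigma_t\,d\xi_t .
\end{equation}
If the flow starts from a convex body, these formulas extend to $t=0$ by continuity. For the SRCF, we deduce
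\begin{equation}\label{vol}
d\lambda_t=\sqrt2\,\sigma_t\,dB_t+\frac{2\sigma_t^2}{\lambda_t}\,dt,\qquad d\frac1{\lambda_t}=-\frac{\sqrt2\,h_t}{\lambda_t}\,dB_t .
\end{equation}

\begin{lemma}\label{hb}
For a SRCF with lifetime $\tau$, almost surely $\inf_{t<\tau}\lambda_t>0$ and $\sup_{t<\tau}h_t<\infty$.
\end{lemma}

\begin{proof}
The process $1/\lambda$ is a positive local martingale on $[0,\tau)$, so it is almost surely bounded. Let $D_0\subset\cB(0,L)$. By Lemma \ref{comp}(d), applied with $t_0\to0$,
\begin{equation}\label{oscp}
\max_\Sp p_t-\min_\Sp p_t\le2L .
\end{equation}
If $\min p_t\ge1$, then $(N+1)\lambda_t=\int_{\pa D_t}\la x,\nu\ra\ge\sigma_t$, so $h_t\le N+1$. Otherwise $D_t\subset\cB(0,2L+1)$. Then $\sigma_t$ is at most the area of the boundary of this ball, and $h_t\le C/\lambda_t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i) and (iii)}

Let $D_0$ be regular and let $\tau$ be the maximal lifetime. Fix a path for which Lemmas \ref{brown} and \ref{hb} hold, and suppose that $\tau<\infty$. Extend the function $\xi$ of \eqref{xi} to $\RR_+$ by setting $h=0$ after $\tau$. It is the sum of $\sqrt2B$ and a Lipschitz function. So it is locally H\"older continuous, and tame at $\tau$. By Lemma \ref{comp}(a), the bodies $D_t$, $t<\tau$, stay in a fixed ball. Their volumes are bounded below, hence so are their inradii. The flow thus belongs to $\cF$ for some $r_*$ and $L$.

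Theorem \ref{curv} and Lemma \ref{Lambda} give $m\le R_t\le C$ near $\tau$. By Proposition \ref{local}(b), $D_t$ converges smoothly to a regular body. By Proposition \ref{local}(a), the SRCF can be continued beyond $\tau$. This contradiction proves (i).

Now consider any SRCF with infinite lifetime. By \eqref{vol}, $\lambda$ is a Bessel-3 process run with the clock $2\int_0^t\sigma_u^2\,du$. This clock tends to infinity, by Lemma \ref{hb} and the isoperimetric inequality. So $\lambda_t\to\infty$. Since $\min p_t\le r_t\le\max p_t$, inequality \eqref{oscp} gives $|p_t-r_t|\le2L$.

Finally, fix $t$ and put $f_u=e^{(t-u)\Delta}f$. By \eqref{ito} and \eqref{vol}, the process $\lambda_u^{-1}\int_{D_u}f_u$ is a local martingale on $[0,t]$. It is bounded, so its expectation is constant. This proves (iii). \qed

\section{Arbitrary convex initial sets}\label{S4}

\subsection{Instantaneous strict convexity}

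We need an upper bound on $R$ which does not involve the initial body. It will come from the weak Harnack inequality of Krylov and Safonov, see \cite{Kr,Wa}, in the following form. Let $f\ge0$ be a continuous viscosity supersolution on $[t_1,t_2]\times\Sp$ of a linear uniformly parabolic equation, with bounded coefficients and no term of order zero. Let $I$ be the middle third of $[t_1,t_2]$. Then
\[
\min_\Sp f(t_2,\cdot)\ge c_0\Big(\int_I\int_\Sp f^{\ep_0}\Big)^{1/\ep_0},
\]
where $c_0,\ep_0\in(0,1)$ depend only on $N$, on $t_2-t_1$, and on the ellipticity constants and the bounds on the coefficients.

\begin{lemma}\label{harnack}
Let $0<t_1<t_2$ and $m>0$. There is $C$ such that every flow of $\cF$ with $T'>t_2$ and $R_t\ge m$ on $[t_1,t_2]$ satisfies $R_{t_2}\le C$.
\end{lemma}

\begin{proof}
All constants will be uniform over these flows. Increasing $t_1$, we can assume that $\osc_{[t_1,t_2]}\xi\le m$. By Lemma \ref{comp}(c) we can also assume, after a translation, that $\cB(0,r_*/2)\subset D_t\subset\cB(0,2L)$ on $[t_1,t_2]$.

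Put $a_t=\max_{[t_1,t_2]}\xi-\xi_t\in[0,m]$. Consider the parallel body $\widetilde D_t=D_t+\cB(0,a_t)$, whose boundary is parametrized by $\tilde x=x+a\te$. The map $\tilde x$ is $C^1$ in time, with $\pa_t\tilde x=-H\te-\nabla H$. The Codazzi equation gives $\tr(A^2\nabla^2\tilde x)=-\nabla H-(H+a\tr A^2)\te$. So $\cL\tilde x=a(\tr A^2)\te$, which is bounded by $N/m$. For a function $F(t,y)$, homogeneous of degree $0$ in $y\in\RR^{N+1}$, and an orthonormal eigenbasis $(e_i)$ of $R$, it follows that
\[
\cL\big[F(t,\tilde x)\big]=\pa_tF+\la DF,\cL\tilde x\ra-\sum_i(1+a\kappa_i)^2D^2F(e_i,e_i).
\]
Here $1\le1+a\kappa_i\le2$, $\la\tilde x,\te\ra\ge r_*/2$ and $|\tilde x|\le2L+m$. Therefore, in the variable $y=\tilde x/|\tilde x|\in\Sp$, the operator $\cL$ is uniformly parabolic with bounded coefficients.

Let $f=1/(\Lambda+a)$ be the smallest principal curvature of $\pa\widetilde D_t$. If $1/\varphi$ touches $f$ from below, then $\varphi$ touches $\Lambda+a$ from above. Since $a+\xi$ is constant, Lemma \ref{Lambda} gives at the contact point
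\[
\cL\frac1\varphi=-\frac{\cL\varphi}{\varphi^2}-\frac{2|A\nabla\varphi|^2}{\varphi^3}
\ge\frac{2|A\nabla\varphi|^2}{\varphi^2}\Big(\frac1\Lambda-\frac1{\Lambda+a}\Big)\ge0 .
\]
So $f$ is a supersolution. The Gauss curvature of $\pa\widetilde D_t$ has integral $|\Sp|$, and it is at most $m^{1-N}f$. Hence $\int_\Sp f\,dy$ is bounded below. As $f\le1/m$, so is $\int_\Sp f^{\ep_0}dy$. The weak Harnack inequality now bounds $f(t_2,\cdot)$ from below.
\end{proof}

\subsection{Proof of Theorem \ref{path}}

Let $D_0$ be a convex body. Choose regular bodies $D_0^j$ decreasing to $D_0$, each containing the next one in its interior. Let $D^j$ be the corresponding maximal $\xi$-flows. They decrease with $j$, by Lemma \ref{comp}(b). By Corollary \ref{cont}, each of them exists as long as its volume stays bounded away from $0$.

Let $T_*$ be the supremum of the times $T$ such that all the $D^j$ exist on $[0,T]$, with inradii bounded below uniformly in $j$ and $t\le T$. By Lemma \ref{comp}(c), $T_*>0$. For $t<T_*$, put
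\[
\widehat D_t[\xi]=\bigcap_jD^j_t .
\]

Fix $T'<T_*$. The restrictions of the $D^j$ to $(0,T')$ belong to a common class $\cF$. By Lemma \ref{equi}, they converge uniformly to $\widehat D$, which is therefore continuous and equal to $D_0$ at time $0$. Theorem \ref{curv} and a covering argument bound $R^j$ from below on compact subsets of $(0,T')$, uniformly in $j$. Lemmas \ref{harnack} and \ref{Lambda} then bound it from above in the same way. By Proposition \ref{local}(b), $\widehat D$ is a $\xi$-flow on $(0,T_*)$.

Suppose that $T_*<\infty$ and that the volume of $\widehat D_t$ does not tend to $0$. Then $\widehat D_t$ contains balls of a fixed radius at times arbitrarily close to $T_*$. By Lemma \ref{comp}(c), all the $D^j$ contain a common ball until some time beyond $T_*$. This contradicts the definition of $T_*$. \qed

\begin{Remark}\label{maxi}
The flow $\widehat D[\xi]$ is a non-anticipating functional of $\xi$. It is also the largest solution. Indeed, if $(D_t)$ is a $\xi$-flow on $(0,T)$ starting from $D_0$, then $D_t\subset D^j_t$ for small $t$, hence as long as both flows exist. So $T\le T_*$ and $D_t\subset\widehat D_t[\xi]$.
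\end{Remark}

\subsection{Proof of Theorem \ref{main}(ii)}

As in \cite{CM}, the drift $2h$ is produced by a Doob transform with respect to the volume. Let $\QQ$ be the law of $\sqrt2B$ on the canonical space, with coordinate process $\xi$. By Lemma \ref{brown}, Theorem \ref{path} applies $\QQ$-almost surely. Let $\hat\lambda_t$ be the volume of $\widehat D_t[\xi]$, with $\hat\lambda_t=0$ for $t\ge T_*$. By \eqref{ito}, it is a continuous local martingale under $\QQ$. It is a true martingale, because $\widehat D_t\subset\cB(0,L+\xi_t)$.

Let $\PP$ be the probability with density $\hat\lambda_t/\lambda_0$ with respect to $\QQ$ on the events up to time $t$, for every $t$. Under $\PP$ we have $T_*=\infty$ almost surely. By Girsanov's theorem, $(\xi_t-2\int_0^th_u\,du)/\sqrt2$ is a Brownian motion under $\PP$. So $\widehat D[\xi]$ is a SRCF with infinite lifetime.

Conversely, let $(D_t)_{t\ge0}$ be any SRCF starting from $D_0$, and let $\xi$ be given by \eqref{xi}. By Lemma \ref{brown} and Remark \ref{maxi}, $D_t\subset\widehat D_t[\xi]$ for all $t$. The stopping times $\tau_k=k\wedge\inf\{t:\lambda_t\le1/k\}$ tend to infinity. By \eqref{vol}, the density $\lambda_0/\lambda_{\tau_k}$ defines an equivalent probability $\QQ_k$, under which $\xi/\sqrt2$ is a Brownian motion up to $\tau_k$. By \eqref{ito}, $\hat\lambda-\lambda$ is a continuous local martingale on $[0,\tau_k]$ under $\QQ_k$. It is non-negative and starts from $0$, so it vanishes. Hence $D=\widehat D[\xi]$. Thus $\tau_k$ is a functional of $\xi$, and the law of $\xi$ up to $\tau_k$ has density $\hat\lambda_{\tau_k}/\lambda_0$ with respect to $\QQ$. This determines the law of $(D_t)_{t\ge0}$. \qed

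\begin{Remark}
For a regular initial body, the solution is a function of $B$. For a general convex body we have proved uniqueness in law, and we make no claim about pathwise uniqueness.
\end{Remark}

\section{A forcing which creates a singularity}\label{S5}

We finish by showing that the exponent in \eqref{tame} is optimal.

\begin{proposition}\label{sharp}
Let $N=1$ and $0<\gamma<1/2$. There are $T>0$, a $\gamma$-H\"older function $\xi$ which is smooth on $[0,T)$, and a smooth regular body, such that the corresponding $\xi$-flow exists on $[0,T)$ and contains a fixed disk, while its maximal curvature is at least $(T-t)^{-\gamma}$.
\end{proposition}

\begin{proof}
Identify $\Sp$ with $\RR/2\pi\mathbb Z$. The radius of curvature $R=p''+p$ solves
\[
\pa_t(R-\xi)=-(1/R)''-1/R .
\]
Let $\psi\ge0$ be smooth, $\pi$-periodic, zero on $[-1,1]$ and not identically zero. It is the radius of curvature of a convex body $E$. For a small $T<1$, take $D_0=E+\cB(0,T^\gamma/2)$, so that $R_0=\psi+T^\gamma/2$.

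Fix $\ep\in(0,1-2\gamma)$ and an integer $j\ge3$ with $(j-2)(1-2\gamma-\ep)\ge2\gamma$. Put $K=2^j(1+\max\psi)$, and define for $|\te|\le1$ and $t<T$
\[
X=(T-t)^\gamma,\qquad y=\big(|\te|-(T-t)^\ep\big)_+,\qquad g=Ky^j .
\]
We compute
\[
\frac{g''}{X^2}-\pa_tg=jKy^{j-2}\Big(\frac{j-1}{(T-t)^{2\gamma}}-\frac{\ep y}{(T-t)^{1-\ep}}\Big).
\]
This is positive only if $y\le(j-1)\ep^{-1}(T-t)^{1-2\gamma-\ep}$. By the choice of $j$, it is therefore bounded above by a constant $C>0$ independent of $T$. Let $\xi_t=(T-t)^\gamma-Ct$ on $[0,T]$, and keep $\xi$ constant afterwards. Then $\bar R=X+g$ satisfies
\[
\pa_t(\bar R-\xi)=C+\pa_tg\ge\frac{g''}{X^2}>-(1/\bar R)''-1/\bar R .
\]

For $T$ small enough, Lemma \ref{comp}(c) shows that the flow contains a fixed disk up to time $T$. By Corollary \ref{cont}, it exists on $[0,T)$. We can also assume that $T^\ep\le1/2$. Since $\xi$ decreases, Lemma \ref{Lambda} gives $R_t\le\max R_0<K2^{-j}\le\bar R_t(\pm1)$. Moreover $R_0<\bar R_0$ on $[-1,1]$. At a first point of contact between $R$ and $\bar R$ we would have $-(1/R)''\le-(1/\bar R)''$, hence $\pa_t(\bar R-R)>0$, which is impossible. So $R_t(0)\le\bar R_t(0)=(T-t)^\gamma$.
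\end{proof}

\end{document}
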